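# The anisotropy induced to all orders by "random local field" defects in $O(n)$ models, and an exact criterion for suppression of the Imry–Ma state

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the three-dimensional X-Y model with dilute random-field defects is ferromagnetic at low temperature for **every** non-uniform distribution of the field directions. The field strengths are independent of the directions and may be almost four times the exchange constant. For continuously distributed strengths, non-uniformity is also necessary. For all $n\ge2$ and $d\ge3$, we prove long-range order whenever the exact effective anisotropy has finitely many minima of finite order, even if no symmetry relates them.

## 1. Introduction

Since the work of Imry and Ma [1], random local fields, however dilute, have been expected to destroy the long-range order of an $O(n)$ model in dimensions $d<4$. Aizenman and Wehr [2] established this for rotation-invariant field distributions.

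An anisotropic distribution can act differently [3–5]. Berzin, Morosov and Sigov [6] calculated the induced anisotropy to second order in the field and concluded that order survives for most anisotropic distributions. In [7] they found a cubic anisotropy at fourth order, and argued that an easy-axis anisotropy of any order prevails at small defect concentration $x$. These arguments are perturbative and heuristic.

The proofs of Crawford [8] and of Crawford and Ruszel [9] concern weak fields with no component along the ordering axis, so that each realization of the disorder has a reflection symmetry. The method of Ding and Zhuang [10] and its extension [11] need only a symmetry of the distribution, but this symmetry must relate the competing phases.

Here we dispense with both the expansion in the field and the symmetry between phases. We first show, using the Lee–Yang theorem, that every harmonic of the distribution of directions appears in the effective anisotropy (Theorem 1). We then prove that finitely many easy directions produce an almost saturated magnetization for small $x$ and temperatures $T\le x^{1+\delta}$, with any fixed $\delta>0$ (Theorem 2). For the X-Y model this replaces the "most cases" of [6] by a necessary and sufficient condition (Theorem 3).

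## 2. Energy of the spin system

Unit spins $s_i\in\mathbb R^n$, $n\ge2$, occupy the torus $\Omega=(\mathbb Z/N\mathbb Z)^d$, where $d\ge3$ and $N$ is a power of two. In units of the exchange constant, the energy is

$$W=\mathcal E_\Omega(s)-\sum_i h_i\cdot s_i,\qquad \mathcal E_B(s)=\frac12\sum_{\langle ik\rangle\subset B}|s_i-s_k|^2. \tag{1}$$

Each site is independently a defect with probability $x$. The fields of the defects are independent, with an even distribution $\rho$ of bounded support. Elsewhere $h_i=0$.

We write $\mathbb E$ for the average over defects, $\langle\cdot\rangle$ for the Gibbs average, and $F=-T\ln Z$ for the free energy, using the normalized measure on each sphere. The spontaneous magnetization along a unit vector $a$ is defined by adding a uniform field $Ha$:

$$M(a)=\lim_{H\downarrow0}\ \limsup_{N\to\infty}\ \mathbb E\langle s_0\cdot a\rangle_H. \tag{2}$$

Let $G$ be the diagonal value of the Green function of the Laplacian on $\mathbb Z^d$. Then $f_0^2\le G\sum_{\langle ik\rangle}(f_i-f_k)^2$ for finitely supported $f$. We call the fields **moderate** if their strength and direction are independent and $0<|h|\le h_1$ for some $h_1<1/G$. For $d=3$, $1/G\approx3.96$. The distribution of directions is denoted by $\nu$.

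Positive constants $C,c$ depend only on $d,n,\rho,\delta$, while $C_x$ may also depend on $x$. Lattice distances are in the maximum norm. We use the lattice Poincaré and Sobolev inequalities on cubes and cubic shells freely.

## 3. Effective anisotropy

At small $x$, each defect sits in an almost uniform order parameter $u$ and distorts it nearby. The resulting energy depends on the angle between $u$ and the field. We keep this dependence exactly:

$$\varepsilon(u,h)=\inf_s\{\mathcal E_{\mathbb Z^d}(s)-h\cdot s_0\},\qquad \Phi(u)=\int\varepsilon(u,h)\,d\rho(h), \tag{3}$$

where $s_i=u$ at all but finitely many sites. The effective anisotropy energy per site is $x\Phi(u)$. Its part quadratic in $h$ is the anisotropy studied in [6, 7].

Clearly $|\varepsilon|\le|h|$. Rotating all spins gives $|\varepsilon(u,h)-\varepsilon(u',h)|\le|h||u-u'|$, and shows that $\varepsilon=\varepsilon_{|h|}(t)$ with $t=u\cdot h/|h|$. Replacing the component of each spin transverse to $h$ by its length cannot raise the energy. Hence $\varepsilon_{|h|}(t)$ is the same for all $n$, and we may calculate it for $n=2$.

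**An integral representation.** We use the Lee–Yang theorem for plane rotators [12, Sec. 4]: the partition function of a finite isotropic ferromagnet in complex fields $(H_i^1,H_i^2)$ is nonzero if $\operatorname{Re}H_i^1>|\operatorname{Im}H_i^2|$ at every site.

Take a finite box with boundary spins $u=(\cos\frac\varphi2,\sin\frac\varphi2)$ and a field $|h|(\cos\frac\varphi2,-\sin\frac\varphi2)$ at the origin. Both vectors satisfy the Lee–Yang condition when $|\operatorname{Re}\varphi|<\pi$. Add a small field along the first axis at all sites and then remove it. Hurwitz's theorem gives $Z\ne0$ in this strip.

By $O(2)$ invariance, $Z$ is even and $2\pi$-periodic in $\varphi$, so it is an entire function of $t=\cos\varphi$. Its order is at most $1/2$, and its zeros lie in $(-\infty,-1]$. Hadamard's theorem gives $Z(t)=Z(0)\prod_k(1+y_kt)$ with $0<y_k\le1$. Therefore

$$T\,\partial_t\ln Z=\sum_k \frac{Ty_k}{1+y_kt}.$$

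The total weight $\sum_kTy_k$ is the torque on the defect at $\varphi=\pi/2$, and is at most $|h|$. Now let $T\to0$ and then enlarge the box, so that $T\ln Z\to-\varepsilon$. By weak compactness there is a positive measure $\pi_h$, of mass at most $|h|$, such that

$$\varepsilon_{|h|}'(t)=-\int_{[0,1]}\frac{d\pi_h(y)}{1+yt},\qquad -1<t<1. \tag{4}$$

This continues $\varepsilon_{|h|}$ analytically to $\mathbb C\setminus(-\infty,-1]$.

**The antiparallel direction.** Let $|h|\le h_1$ and $u=-h/|h|$. Since $|s_i-u|^2\le2G\mathcal E$ at every site,

$$\mathcal E-h\cdot s_0=|h|+\mathcal E-\tfrac12|h||s_0-u|^2\ge|h|+(1-h_1G)\mathcal E. \tag{5}$$

Thus $\varepsilon_{|h|}(-1)=|h|$.

If $u$ makes a small angle $\alpha$ with $-h$, then (5) shows that near-minimizers have small $\mathcal E$. Their angles $\psi_i$, measured from $u$, are therefore small in the Hilbert norm $\|\psi\|^2=\sum(\psi_i-\psi_k)^2$. The energy

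$$\sum_{\langle ik\rangle}[1-\cos(\psi_i-\psi_k)]+|h|\cos(\psi_0-\alpha)$$

is analytic in $(\psi,\alpha)$, and its Hessian in $\psi$ is at least $(1-h_1G)/2$ near $(0,0)$. By the implicit function theorem, its minimum is analytic near $\alpha=0$. It is also even in $\alpha$, hence analytic in $t=-\cos\alpha$. Together with (4), this makes $\varepsilon_{|h|}$ analytic and bounded in a complex neighborhood of $[-1,1]$, uniformly for $|h|\le h_1$.

**The harmonics.** We have $\varepsilon_{|h|}(\pm1)=\mp|h|$, whereas $\varepsilon_{|h|}(0)<0$, as is seen by tilting $s_0$. So $\varepsilon_{|h|}$ is not linear, and $\pi_h$ is not concentrated at zero. Differentiating (4) gives, for every $p\ge1$,

$$(-1)^p\varepsilon_{|h|}^{(p)}(t)=(p-1)!\int\frac{y^{p-1}\,d\pi_h(y)}{(1+yt)^p}>0. \tag{6}$$

By the Funk–Hecke and Rodrigues formulas, integration against $\varepsilon_{|h|}$ multiplies a spherical harmonic of degree $p$ by a positive constant times

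$$\int_{-1}^1\varepsilon_{|h|}^{(p)}(t)(1-t^2)^{p+(n-3)/2}\,dt.$$

This has sign $(-1)^p$ for every strength, so averaging over strengths causes no cancellation. We have proved the following.

**Theorem 1.** *For moderate fields, $\Phi$ is real-analytic. Its harmonic component of each degree $p\ge1$ is a nonzero multiple of that of $\nu$. In particular, $\Phi$ is constant only if $\nu$ is uniform.*

Our condition for long-range order will be that the set of minima $A=\{a_1,\dots,a_m\}$ of $\Phi$ is finite and that, for some integer $q\ge2$,

$$\Phi(u)-\Phi_{\min}\ge c\operatorname{dist}(u,A)^q. \tag{7}$$

For moderate fields, finiteness of $A$ implies (7) by the Łojasiewicz inequality. Three cases with moderate fields deserve mention.

* **The X-Y model.** A non-constant analytic function on the circle has finitely many minima. Thus (7) holds for every non-uniform $\nu$.
* **Fields along the $2n$ coordinate directions, with equal weights.** Here the quadratic anisotropy vanishes. We have $\Phi(u)=\sum_k\phi(u_k^2)$, and $\phi$ is strictly convex because (6) makes its non-constant Taylor coefficients positive. The minima are exactly the $2^n$ main diagonals, as found at fourth order in [7].
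* **Generic $\nu$, for any $n$.** Let $a$ minimize $\Phi$, and mix $\nu$ with a small amount of the density proportional to $1-(u\cdot a)^2$. This adds a negative multiple of $(u\cdot a)^2$ to $\Phi$ and leaves only the nondegenerate minima $\pm a$. They persist under small changes of $\nu$. So (7) holds on an open dense set of even distributions, in total variation.

## 4. Suppression of the Imry–Ma state

We now assume (7), with no further restriction on the field strengths. Fix $\delta>0$, and let $x$ be small, $0<T\le x^{1+\delta}$, and $N$ large.

Away from the minima the order parameter loses anisotropy energy, so an inhomogeneous state consists of domains and walls. If the minima are inequivalent, we can neither flip a domain nor tell beforehand which minimum is stable. Following an idea from Pirogov–Sinai theory [13], we compare each domain with a metastable state, which we create here by a uniform field. We then show that fluctuations of the defects cannot pay for the walls.

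### 4.1. A single defect

Let $B_r$ be the cube of radius $r$ about the origin, with $r$ a power of two.

**Lemma 1.** *There is $\alpha>0$ such that every configuration on $B_r$, with mean $\bar s$, satisfies*

$$\mathcal E_{B_r}-h\cdot s_0\ge\varepsilon(u,h)-Cr^{-\alpha}-C|\bar s-u|. \tag{8}$$

*Also, some configuration equal to $u$ outside $B_{r-1}$ has energy at most $\varepsilon(u,h)+Cr^{-\alpha}$.*

*Proof.* We may assume that $r$ is large and that $\mathcal E_{B_r}\le C$, since otherwise (8) is trivial. For dyadic $R\in[\sqrt r,r/2]$, put $E_R=\mathcal E_{B_{2R}}-\mathcal E_{B_R}$. Let $u'$ be the normalized mean of $s$ on the shell $B_{2R}\setminus B_R$.

On this shell, $\sum|s_i-u'|^2\le CR^2E_R$. By the Sobolev inequality, at most $CE_R^{d/(d-2)}\le CE_R$ of its sites have $|s_i-u'|\ge1/2$. Interpolate linearly from $s$ to $u'$ across the shell and normalize the spins, choosing them arbitrarily at these exceptional sites. The result agrees with $s$ on $B_R$, equals $u'$ outside $B_{r-1}$, and has exchange energy at most $\mathcal E_{B_R}+C_0E_R$.

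Put $\tau_R=\mathcal E_{B_r}-\mathcal E_{B_R}$. If $C_0E_R\le\tau_R$ for some $R$, this cut does not raise the energy. Otherwise $\tau_{2R}\le(1-1/C_0)\tau_R$ for every $R$, and the cut at $R=r/2$ costs at most $Cr^{-\alpha}$. The Poincaré inequality on successive cubes gives $|u'-\bar s|\le Cr^{-1/4}$. The Lipschitz property of $\varepsilon$ now gives (8).

For the second claim, apply the same cut to a near-minimizer in (3), for which $|\bar s-u|\le Cr^{-1/2}$ by the Sobolev inequality. Then rotate $u'$ to $u$. ∎

### 4.2. The local excess energy

Choose powers of two $r,\ell,\xi$ within a factor of two of $x^{-0.95/d}$, $x^{-0.45}$ and $x^{-1/2}$, respectively. The length $\xi$ is the wall width.

Divide $\Omega$ into *cells* $z$ of side $\ell$, assigning each bond to the cell of its lower endpoint. Let $W_z$, $E_z$ and $n_z$ be the energy, the exchange energy and the number of defects of a cell. Let $F_j(\mu)$ be the free energy of

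$$W_j=W+\mu\sum_i|s_i-a_j|^2,$$

which is the system in a uniform field $2\mu a_j$.

We shall repeatedly confine a spin to a cap of radius $T$ about a chosen direction. This costs at most $CT\ln(1/T)$ in free energy.

**Lemma 2.** *There are $\gamma_0>0$ and independent, identically distributed $Y_z\ge0$, determined by the defects in $z$, with $\mathbb Ee^{Y_z}\le\exp(x^{\gamma_0})$ and the following property. For all spin configurations, the excess energy*

$$\eta_z=\frac{W_z}{x\ell^d}-\Phi_{\min}+Y_z \tag{9}$$

*satisfies*

$$\ell^{-d}\sum_{i\in z}\operatorname{dist}(s_i,A)^q\le C\eta_z,\qquad E_z+n_z\le Cx\ell^d(1+\eta_z). \tag{10}$$

*In particular $\eta_z\ge0$. Moreover,*

$$\mathbb EF_j(\mu)\le xN^d(\Phi_{\min}+x^{\gamma_0}),\qquad0\le\mu\le x. \tag{11}$$

*Proof.* Call a defect *isolated* if the cube of radius $2r$ about it lies in its cell and contains no other defect. Let $n_z'$ count the remaining defects. With $\gamma_1$ small and $C_1$ large, set

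$$\frac{x\ell^dY_z}{C_1}=x^{\gamma_1}(n_z+x\ell^d)+n_z'+(n_z-2x\ell^d)_++\sup_u\Big|\sum_{i\in z}\varepsilon(u,h_i)-x\ell^d\Phi(u)\Big|.$$

The second and third terms have means at most $Cx\ell^d(xr^d+r/\ell)$ and $(x\ell^d)^{1/2}$. Using a net of mesh $\beta$ on the sphere, the last has mean at most $C\beta x\ell^d+C(\beta^{1-n}x\ell^d)^{1/2}$. Hence $\mathbb EY_z$ is bounded by a positive power of $x$. Since $Y_z\le C(1+n_z/x\ell^d)$, its exponential moments are bounded, and $\mathbb Ee^{Y_z}\le1+C(\mathbb EY_z)^{1/2}$.

The second bound in (10) follows from $W_z\ge E_z-Cn_z$. It implies the first when $E_z/x\ell^d$ exceeds a large constant.

Otherwise there is a unit vector $u$ with $\sum_{i\in z}|s_i-u|^2\le Cx\ell^{d+2}$. Apply (8) in the disjoint cubes of radius $r$ about the isolated defects. By the Cauchy–Schwarz inequality, the terms $|\bar s-u|$ sum to at most $C(n_zx\ell^{d+2}r^{-d})^{1/2}$. As $\ell^2r^{-d}\le Cx^{1/20}$, all errors are absorbed by $Y_z$, and

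$$\eta_z\ge\Phi(u)-\Phi_{\min}+x^{\gamma_1}.$$

Now (7) gives the first bound in (10).

For (11), use the configuration of Lemma 1 about each isolated defect and $a_j$ elsewhere. The errors per site are at most $Cx(r^{-\alpha}+xr^d+r/\ell)+CT\ln(1/T)$. ∎

Let $\theta$ be a power of two with $x^{\gamma_0}\le\theta^{q+3}\le Cx^{\gamma_0}$. Decreasing $\gamma_0$ if necessary, we have $\ell\le\theta\xi$ and $T\ln(1/T)\le x\theta$. Put

$$L=\theta^{-q-1}\xi,\qquad U=x\xi L^{d-1},\qquad g=\theta^{(d-1)/d},\qquad\lambda=\ln(1/x). \tag{12}$$

Here $U$ is the energy scale of a wall of area $L^{d-1}$. Each wall element will cost $cgU$, while all errors will be at most $C\lambda\theta U$. Note that $\lambda\theta/g\to0$ as $x\to0$.

Let $4r_0$ be the smallest distance between minima, and let $u_z$ be the mean spin of a cell. For each $j$, let $b_z^j$ be the function of $|u_z-a_j|$ that is $0$ below $r_0$, is $1$ above $2r_0$, and is linear in between. Put $\zeta_z^j=\ell^{-d}\sum_{i\in z}|s_i-a_j|^2$. We omit $j$ when it is fixed.

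**Lemma 3.** *We have*

$$\zeta_z\le C\theta^2+C\theta^{2-q}\eta_z+4b_z,\qquad b_z\le C\zeta_z,\qquad\sum_j(1-b_z^j)\ge1-C\eta_z. \tag{13}$$

*Averages over a cube of cells, of side $R\ge\xi$, satisfy*

$$\bar b(1-\bar b)\le C\bar\eta+C(R\bar\eta/\xi)^{d/(d-1)}. \tag{14}$$

*Proof.* By (10) and the Poincaré inequality, the root-mean-square deviation of $s$ from $u_z$ in a cell is at most $C(\ell/\xi)(1+\eta_z)^{1/2}$. Consequently,

$$\operatorname{dist}(u_z,A)\le C\eta_z^{1/q}+C(\ell/\xi)(1+\eta_z)^{1/2}.$$

If $b_z^j<1$, the nearest minimum is $a_j$. Using $\eta^{2/q}\le\theta^2+\theta^{2-q}\eta$, we obtain (13) and also $b_z(1-b_z)\le C\eta_z$.

For adjacent cells, $|u_z-u_{z'}|\le C(\ell/\xi)(1+\eta_z+\eta_{z'})^{1/2}$. If $\eta_z+\eta_{z'}\le c$, both means lie within $r_0$ of the same minimum, so $b_z=b_{z'}$. In all cases, therefore,

$$|b_z-b_{z'}|\le C(\ell/\xi)(\eta_z+\eta_{z'}),$$

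which is a form of the Modica–Mortola bound [14]. The $L^1$ Sobolev inequality now bounds the average of $|b-\bar b|^{d/(d-1)}$, and hence the variance of $b$, by the last term of (14). Finally, $\bar b(1-\bar b)$ is this variance plus the average of $b(1-b)$. ∎

### 4.3. Cutting out a domain

A *domain* $D$ is any union of cubes of the grid of side $L$, shifted by a vector in $\xi\mathbb Z^d$. Let $|\partial D|$ count the cube faces on its boundary. Let $W_{j,D}$ consist of the terms of $W_j$ that involve only sites of $D$. Let $F_j^D$ be its free energy when the boundary layer of $D$ is fixed at $a_j$.

For a probability distribution $P$ of the spins, let $S_D(P)\le0$ be the entropy of its marginal on $D$. It is subadditive and decreasing in $D$. Define the cutting cost

$$K_j(D)=C\lambda x\ell^d\sum_{z\text{ within }3\xi\text{ of }\partial D}(\theta+\theta^{-q}\eta_z+b_z^j). \tag{15}$$

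**Lemma 4.** *If the constant in (15) is large enough, then for $0\le\mu\le x$ and every $P$,*

$$F_j^D\le P[W_{j,D}+K_j(D)]-TS_D(P). \tag{16}$$

*Proof.* Fix a configuration. Cover the boundary layer by flat patches $\sigma$ of side $\xi$, and give each a width $\omega_\sigma\in\{\theta\xi,\xi\}$, to be chosen below. Put

$$\chi_i=\min\Big\{1,\ \min_\sigma\frac{\operatorname{dist}(i,\sigma)}{\omega_\sigma}\Big\},\qquad v_i=a_j+\chi_i(s_i-a_j).$$

Consider a bond with $\chi_i\le\chi_k$ and $\chi_i<1$. If $\sigma$ attains the minimum at $i$, then

$$|v_i-v_k|^2\le2|s_i-s_k|^2+2\omega_\sigma^{-2}|s_i-a_j|^2.$$

We return to unit spins by the averaged projection of Hardt and Lin [15]. Project $v_i$ onto the sphere along the ray from a point $p$ with $|p|\le1/2$. Unit vectors are unchanged, and a difference $t=|v_i-v_k|$ becomes at most $\min(2,Ct/|v_i-p|)$. The square of this, averaged over $p$, is at most $Ct^2(1+\ln_+(1/t))\le C\lambda(t^2+x)$.

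Hence, for some $p$, the rise in energy is at most the sum over patches of

$$C\lambda\sum_z\big(E_z+n_z+x\ell^d+\omega_\sigma^{-2}\ell^d\zeta_z\big),$$

where $z$ runs over cells within distance $\omega_\sigma+1$ of $\sigma$. Take averages over a cube of side $5\xi$ containing these cells. By (10) and (13), the cost of the patch, in units of $C\lambda x\xi^d$, is at most

$$\theta+\theta^{-q}\bar\eta+\theta^{-2}\bar b\quad\text{if }\omega_\sigma=\theta\xi,\qquad\qquad1+\bar\eta\quad\text{if }\omega_\sigma=\xi.$$

If $\bar b\le1/2$, then (14) gives $\bar b\le C\bar\eta$, and we choose the smaller width. Otherwise we choose the larger. In both cases the cost is at most $C(\theta+\theta^{-q}\bar\eta+\bar b)$ in these units, and the total is at most $K_j(D)$.

Only the strip of width $\xi$ along $\partial D$ has changed. For given spins outside the strip, confine those inside it to caps about their minimizing positions. This costs $Cx\theta$ per site, which is absorbed in (15). The Gibbs variational principle for the remaining spins, with the monotonicity of $S_D$, gives (16). ∎

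### 4.4. Selecting the walls

Divide $\Omega$ into *blocks* $Q$ of side $L$, and let $Q^+$ be the concentric cube of side $5L$. Call $Q$ *good* if $x\ell^d\sum_{z\subset Q^+}\eta_z\le gU$, and *bad* otherwise.

For a good block, averages over $Q^+$ obey $\bar\eta\le g\theta^{q+1}$. By (14), $\bar b^j(1-\bar b^j)\le C\theta$ for every $j$. By (13), there is then exactly one *label* $j$ for which

$$\theta^{-q}\bar\eta+\bar b^j+\bar\zeta^j\le C\theta. \tag{17}$$

Good blocks that touch have the same label, because their enlarged cubes overlap in a fixed fraction of their volume.

Rare groups of defects produce some bad blocks even in an ordered state. We must therefore select which bad blocks count as walls, in the spirit of the multiscale contours of [16]. Measure distances in blocks, and write $\mathcal A^{+R}$ for the $R$-neighborhood of a set of blocks. Let $\mathcal C$ maximize

$$|\mathcal A|-\theta\sum_{R=1,2,4,\dots,N/L}R^{1/2-d}|\mathcal A^{+R}|$$

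over sets $\mathcal A$ of bad blocks, and put $w=|\mathcal C|$.

**Lemma 5.** *At most $w/(\theta\sqrt R)$ dyadic cubes of side $R$ meet $\mathcal C$. The blocks outside $\mathcal C$ can be labeled so that blocks sharing a face have equal labels, with the following property.*

*Let $\mathcal D_0=\mathcal C^{+3}$, and let $\mathcal D_j$ consist of the other blocks with label $j$. For some shift $y\in\xi\mathbb Z^d\cap[0,L)^d$, the shifted domains $D_0,\dots,D_m$ satisfy $|\partial D_j|\le Cw$ and*

$$x\ell^d\sum_{z\subset D_0}\eta_z\ge5^{-d}gUw,\qquad\sum_{j\ge1}K_j(D_j)\le C\lambda\theta Uw, \tag{18}$$

$$\sum_{i\in D_j}|s_i-a_j|^2\le C_*\theta|D_j|\qquad(j\ge1). \tag{19}$$

*Proof.* The first claim follows by comparing $\mathcal C$ with the empty set. Comparing it with $\mathcal C\cup\mathcal A$ shows that any set $\mathcal A$ of unselected bad blocks obeys

$$|\mathcal A|\le\theta\sum_RR^{1/2-d}\,|\mathcal A^{+R}\setminus\mathcal C^{+R}|. \tag{20}$$

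*Unselected components are small.* Let $\mathcal A$ be a component of the unselected bad blocks, with contact at a corner counting as adjacency. Let $k$ be its size and $t$ its distance from $\mathcal C$, taking $t=N/L$ if $\mathcal C$ is empty. The cardinality on the right of (20) is at most $C(R^d+kR^{d-1})$. For $R>t+k$ it is also at most $C(t+k)R^{d-1}$. Summing gives $k\le C\theta(k+\sqrt{t+k})$. Hence $k\le C\theta\sqrt t$ and $t\ge c\theta^{-2}$.

Each such component thus lies in a cube of side $k$, far from $\mathcal C$ and much smaller than the torus. The blocks touching it from the exterior form a connected set, by Kesten's boundary lemma (see [17]). They are good, so they share a label.

Fill the holes of every component. The filled components are nested or separated. Give each maximal one the label of its exterior boundary, and let all other blocks outside $\mathcal C$ keep their own labels. This is the required labeling.

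*Unselected components are sparse.* Let $\mathcal A$ be the union of the $p$ components that have label $j$ and size in $[k,2k)$. A block of $\mathcal A^{+R}\setminus\mathcal C^{+R}$ is the center of a cube that meets $\mathcal A$ and avoids $\mathcal C$. For $R\ge4$ it therefore belongs to $\mathcal D_j$. Splitting the sum (20) at $R_*=c(k/\theta)^2$ gives

$$pk\le C\theta p(\sqrt{R_*}+k)+C\theta R_*^{1/2-d}|\mathcal D_j|.$$

Thus $p\le C(\theta/k)^{2d}|\mathcal D_j|$. Each filled component has at most $(2k)^d$ blocks. Summing over dyadic $k$, the filled components occupy at most a fraction $C\theta^{2d}$ of $\mathcal D_j$. With (17), this proves (19) for every shift.

*The shift.* For every shift, $D_0$ contains $Q^+$ for each $Q\in\mathcal C$. This gives the first inequality in (18).

Every boundary face of $\mathcal D_j$ belongs to a block $Q$ at distance $4$ from $\mathcal C$. This block is good, with label $j$. The cells within $3\xi$ of the shifted face lie in $Q^+$, and a given cell is among them for at most a fraction $C\xi/L$ of the shifts. By (17), the face contributes at most $C\lambda\theta U$ to $K_j$ on average over $y$. There are at most $Cw$ faces, so some shift satisfies (18). ∎

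Denote by $\Gamma$ the data consisting of $\mathcal C$, the labels and the shift, with ties broken by a fixed rule. The dyadic cubes meeting $\mathcal C$ form a tree with at most $Cw/\theta$ vertices, and the complement of $\mathcal C$ has at most $2dw+1$ components. Hence

$$\#\{\Gamma:|\mathcal C|=w\}\le C_xe^{Cw/\theta}. \tag{21}$$

### 4.5. Metastable reference states

Put $\kappa=2C_*\theta$, $f=\mathbb EF/N^d$ and $f_j(\mu)=\mathbb EF_j(\mu)/N^d$. The function $f_j$ is concave, with $f_j(0)=f$ and $f_j'=\mathbb E\langle|s_0-a_j|^2\rangle$. Since $\langle W_j\rangle\le F_j$, equations (9) and (11) give

$$x\,\mathbb E\langle\eta_z\rangle+\mu f_j'(\mu)\le2x^{1+\gamma_0},\qquad0\le\mu\le x. \tag{22}$$

In particular $f_j'(x)<\kappa$. Let $\mu_j\le x$ be the smallest $\mu\ge0$ with $f_j'(\mu)\le\kappa$. Then

$$f_j(\mu_j)\ge f+\kappa\mu_j. \tag{23}$$

From now on $W_j$ and $F_j$ are taken at $\mu=\mu_j$. Define

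$$X_j(D)=\mathbb E[F_j\mid\text{defects in }D]-\mathbb EF_j.$$

**Lemma 6.** *For every domain and every realization of the defects,*

$$F_j^D\ge(f+\kappa\mu_j)|D|+X_j(D)-C\lambda\theta U|\partial D|. \tag{24}$$

*Proof.* Let $D'=\Omega\setminus D$. Confining both boundary layers to caps about $a_j$ gives $F_j\le F_j^D+F_j^{D'}+C\theta U|\partial D|$. Averaging over the defects in $D'$, we obtain

$$f_j(\mu_j)N^d+X_j(D)\le F_j^D+\mathbb EF_j^{D'}+C\theta U|\partial D|.$$

Apply (16) to $D'$, with $P$ the Gibbs measure of $W_j$ on the whole torus. By translation invariance, $\mathbb EP[W_{j,D'}]\le|D'|N^{-d}\,\mathbb EP[W_j]$. Shearer's entropy inequality [18], in the form $\sum_{v\in\Omega}S_{D'+v}\ge|D'|S_\Omega$, likewise gives $\mathbb ES_{D'}\ge|D'|N^{-d}\,\mathbb ES_\Omega$.

In this state, $\mathbb EP[\eta_z]\le2\theta^{q+3}$ by (22), and $\mathbb EP[b_z^j]\le C\kappa$ by (13). Therefore

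$$\mathbb EF_j^{D'}\le f_j(\mu_j)|D'|+C\lambda\theta U|\partial D|.$$

Combining this with the previous display and (23) proves the lemma. ∎

### 4.6. Fluctuations of the defects

The domains depend on the defects, so we need a bound that is uniform in $\Gamma$. We use the coarse-graining of Fisher, Fröhlich and Spencer [19], applied to a free energy as in [10].

**Lemma 7.** *As $N\to\infty$,*

$$\mathbb E\max_\Gamma\Big[\sum_{j\ge1}|X_j(D_j)|+x\ell^d\sum_{z\subset D_0}Y_z-C\theta Uw\Big]\le o(N^{d-1}). \tag{25}$$

*The maximum is over all data having the covering and labeling properties of Lemma 5.*

*Proof.* We use the inequality $\mathbb E\max_kV_k\le t^{-1}\ln\sum_k\mathbb Ee^{tV_k}$, valid for $t>0$.

For the term containing $Y_z$, take $t=1/x\ell^d$. By Lemma 2 and (12),

$$\mathbb E\exp\Big(\sum_{z\subset D_0}Y_z-t\theta Uw\Big)\le\exp\big(-\tfrac12\theta^{q+2}(L/\ell)^dw\big).$$

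This outweighs the count (21), so the term contributes at most $C_x\ln N$.

Next, inserting a defect changes $F_j$ by at most $C$. Revealing sites one at a time therefore gives bounded martingale increments, each of conditional variance at most $Cx$. Passing through $D\cap D'$ and using the Cauchy–Schwarz inequality, we get

$$\mathbb Ee^{t[X_j(D)-X_j(D')]}\le e^{Cxt^2|D\triangle D'|},\qquad|t|\le1. \tag{26}$$

Fix $j$, $w$ and the shift. Let $D^{(k)}$ be the shifted union of those dyadic cubes of side $2^k$ blocks in which $\mathcal D_j$ occupies at least half the volume. Then $D^{(0)}=D_j$, and the last set in the sequence is $\emptyset$ or $\Omega$.

Apply the $L^1$ Poincaré inequality in single cubes and in pairs of adjacent cubes. It gives $|D^{(k)}\triangle D^{(k+1)}|\le C2^kwL^d$. It also shows that $D^{(k)}$ has at most $Cw_k$ boundary faces of side $2^k$, where $w_k=2^{-k(d-1)}w$. All these faces lie within distance $C2^k$ of $\mathcal C$.

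To count the possible sets $D^{(k)}$, put $R=\min(4^{k(d-1)},N/L)$. By Lemma 5, there are at most $2e^{Cw_k/\theta}$ choices for the dyadic cubes of side $R$ that meet $\mathcal C$. The at most $Cw_k$ faces are then chosen among at most $CR^d\max(1,w_k/\theta)$ candidates, and they determine $D^{(k)}$ up to complementation. So the number of pairs $(D^{(k)},D^{(k+1)})$ is at most

$$C\exp\big[C(k+1)2^{-k(d-1)}w/\theta\big]. \tag{27}$$

Allow the $k$th increment an amount $\theta2^{-k/4}Uw$, and take $t_k=c\theta^{q+2}2^{-5k/4}$. By (26), for either sign,

$$\mathbb E\exp t_k\big[\pm\big(X_j(D^{(k)})-X_j(D^{(k+1)})\big)-\theta2^{-k/4}Uw\big]\le\exp\big(-c\theta^{q+3}2^{-3k/2}Uw\big).$$

Since $d\ge3$, we have $(k+1)2^{-k(d-1)}\le C2^{-3k/2}$ and $\theta^{q+3}U\ge c\xi/\theta$. This bound therefore outweighs (27).

Summing over $w$ and the shifts, the $k$th scale contributes at most $C_xt_k^{-1}\ln N$. All scales together give $C_xN^{5/4}\ln N$, and the last set adds $\mathbb E|X_j(\Omega)|\le CN^{d/2}$. Both are $o(N^{d-1})$. ∎

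### 4.7. Long-range order

Consider the Gibbs measure of $W$, with no uniform field. Let $p_\Gamma$ be the probability of the data $\Gamma$, and let $P_\Gamma$ be the conditional measure. Write $W_D$ for the terms of $W$ that involve only sites of $D$. Subadditivity of entropy and positivity of the omitted bond energies give

$$F\ge\sum_\Gamma p_\Gamma\Big\{P_\Gamma\Big[\sum_{z\subset D_0}W_z\Big]+\sum_{j\ge1}\big(P_\Gamma[W_{D_j}]-TS_{D_j}(P_\Gamma)\big)+T\ln p_\Gamma\Big\}. \tag{28}$$

By (9), (11) and (18), the first term in braces is at least

$$f|D_0|+(5^{-d}g-\theta)Uw-x\ell^d\sum_{z\subset D_0}Y_z.$$

By (16), (18), (19) and (24), the $j$th term of the next sum is at least

$$f|D_j|+\tfrac12\kappa\mu_j|D_j|+X_j(D_j)-C\lambda\theta Uw.$$

By (21), $-T\sum p_\Gamma\ln p_\Gamma\le\theta U\langle w\rangle+C_x\ln N$.

Now average (28) over the defects. The volume terms cancel exactly, because $\mathbb EF=fN^d$. Using (25) and $\lambda\theta\ll g$, we obtain

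$$cgU\,\mathbb E\langle w\rangle+\frac\kappa2\sum_{j\ge1}\mu_j\,\mathbb E\langle|D_j|\rangle\le o(N^{d-1}). \tag{29}$$

Thus $w=o(N^{d-1})$ in probability. By the isoperimetric inequality on the torus, a single domain $D_j$ with $j\ge1$ then occupies all but a vanishing fraction of the volume, and (19) applies to it.

It also follows from (29) that $\min_j\mu_j\to0$. Some fixed $j$ attains this minimum for infinitely many $N$. Along these values of $N$, concavity gives $f_j'(\mu)\le\kappa$ eventually, for each $\mu>0$. Hence $M(a_j)\ge1-\kappa/2$. Since $\kappa$ is bounded by a positive power of $x$, we have proved the following.

**Theorem 2.** *Let $d\ge3$ and $n\ge2$, and suppose that $\Phi$ has finitely many minima and satisfies (7). For every $\delta>0$ there are $\gamma,x_0>0$ such that, for $0<x<x_0$ and $0<T\le x^{1+\delta}$:*

1. *With probability tending to one as $N\to\infty$, jointly in defects and spins, $\min_jN^{-d}\sum_i|s_i-a_j|^2\le x^\gamma$.*
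2. *For at least one $j$, $M(a_j)\ge1-x^\gamma$.*

### 4.8. Uniformly distributed directions

The converse is the Aizenman–Wehr phenomenon [2]. Because our fields have an atom at zero, we include a short proof along their lines. Let $d=3$ and $n=2$, let $\nu$ be uniform, and add a uniform field $Ha$.

For a cube $B$ of side $R$, set $J(h_B)=\mathbb E[F\mid h_B]$. Rotate spins and defect fields by angles $\pm\alpha_i$, where $\alpha_i=\pi$ on $B$ and decreases linearly to zero over a distance $R$. The distribution of the fields outside $B$ is unchanged. The two energy changes sum to at most $C(R+HR^3)$. Jensen's inequality therefore gives

$$|J(h_B)-J(-h_B)|\le C(R+HR^3). \tag{30}$$

Let $\psi(v)=-T\,\mathbb E\ln\langle e^{v\cdot s_0/T}\rangle_{h_0=0}$ be the mean change of free energy caused by a field $v$ at the origin. Put $\psi_-(v)=\psi(v)-\psi(-v)$. By translation invariance and independence,

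$$\mathbb E\Big[\big(J(h_B)-J(-h_B)\big)\sum_{i\in B}\psi_-(h_i)\Big]=R^3\,\mathbb E\psi_-(h_0)^2.$$

With (30) and the Cauchy–Schwarz inequality, this gives $(\mathbb E\psi_-(h_0)^2)^{1/2}\le C(R^{-1/2}+HR^{3/2})$.

The functions $\psi$ are analytic and locally bounded for $|\operatorname{Im}v|<T$, uniformly in $N$ and $H$. Take any subsequential limit with $N\to\infty$ and $H\to0$, and then let $R\to\infty$. In the limit, $\psi_-$ vanishes on the support of $\rho$.

If the strength takes infinitely many values, this support contains infinitely many circles. Analyticity along lines through the origin then forces $\psi_-\equiv0$. So $\nabla\psi$ is odd in the limit, and $\mathbb E\langle s_0\rangle=-\mathbb E\nabla\psi(h_0)\to0$. Together with Theorems 1 and 2, this gives the criterion.

**Theorem 3.** *Consider the three-dimensional X-Y model with moderate defect fields.*

* *If $\nu$ is not uniform, the conclusions of Theorem 2 hold.*
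* *If $\nu$ is uniform and the strength takes infinitely many values, then $M(a)=0$ for all $a$, $x>0$ and $T>0$.*

## 5. Conclusions

For moderate fields, every anisotropy in the distribution of directions induces an effective anisotropy proportional to the defect concentration. In the three-dimensional X-Y model this always suppresses the Imry–Ma state at small concentration and low temperature. For $n\ge3$ the same is true of generic distributions, and of the cubic distribution, whose quadratic anisotropy vanishes.

The proof does not cover a continuous set of minima, such as an easy plane. For fields that are not moderate, (7) remains a hypothesis. We do not expect the restriction $T\le x^{1+\delta}$ to be sharp.

## References

1. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
2. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
3. A. Aharony, Phys. Rev. B **18**, 3328 (1978).
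4. B. J. Minchau and R. A. Pelcovits, Phys. Rev. B **32**, 3081 (1985).
5. J. Wehr, A. Niederberger, L. Sanchez-Palencia, and M. Lewenstein, Phys. Rev. B **74**, 224448 (2006).
6. A. A. Berzin, A. I. Morosov, and A. S. Sigov, Phys. Solid State **58**, 1671 (2016); arXiv:1603.03360.
7. A. A. Berzin, A. I. Morosov, and A. S. Sigov, arXiv:1610.02803.
8. N. Crawford, EPL **102**, 36003 (2013); arXiv:1208.3149.
9. N. Crawford and W. M. Ruszel, arXiv:2111.00241.
10. J. Ding and Z. Zhuang, arXiv:2110.04531.
11. Y. Chen, J. Zhou, R. Liu, and H.-J. Zhou, arXiv:2507.11445.
12. E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
13. M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).
14. L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14**, 285 (1977).
15. R. Hardt and F.-H. Lin, Commun. Pure Appl. Math. **40**, 555 (1987).
16. J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
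17. Á. Timár, arXiv:0711.1713.
18. F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
19. D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984).
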